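\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.7,centering]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathop{\mathrm{dom}}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title[Stochastic wave equations with monotone drift]{A short proof of
  weak existence for stochastic wave equations with monotone drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Marinelli and
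  Quer-Sardanyons on the existence of probabilistically weak solutions
  to wave equations with a maximal monotone drift of arbitrary growth
  and multiplicative martingale noise. It rests on one energy
  inequality in finite dimensions and on classical compactness
  theorems.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to give an elementary proof that the equation
\begin{equation}     \label{eq:formal}
  \partial_t^2 u - \Delta u + \beta(u) \ni G_0(u)\,\dot M,
\end{equation}
with Dirichlet boundary conditions on a bounded domain of $\R^d$, has a
weak solution in the probabilistic sense. The drift $\beta$ is an
everywhere defined maximal monotone graph, $G_0$ is Lipschitz
continuous, and $M$ is a square integrable martingale with values in a
Hilbert space. Both $\beta$ and $M$ may have jumps, and no growth
condition is imposed on $\beta$.

The result is due to Marinelli and Quer-Sardanyons \cite{MQ}, whose
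proof is the only one we know of in this generality. For Wiener noise
and continuous drifts of polynomial growth see Chow \cite{Chow} and
Ondrej\'at \cite{Ond}. Without a growth condition the energy does not
control $\beta(u)$, even in $L^1$. The remedy, which goes back to the
deterministic work of Strauss \cite{Str} and Br\'ezis \cite{Bre-mm}, is
to bound the space-time integral of $u\,\beta(u)$ as well. In \cite{MQ}
the two bounds are proved separately for the Yosida approximation of
\eqref{eq:formal}, each through a further regularization that makes
It\^o's calculus applicable to mild solutions. The limit is then taken
with the help of Rebolledo's tightness criterion, Skorohod's
representation, and limit theorems for martingales and for stochastic
integrals, notably that of Jakubowski \cite{Jak}.

We keep the general plan of approximation and compactness, and simplify
it in three ways. First, we use a single approximation: a Galerkin
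system of dimension $n$, with Yosida parameter equal to the inverse of
the $n$-th Dirichlet eigenvalue. This choice keeps the initial energy
bounded, and no theory of mild solutions is needed. Second, we write the
energy with $u+\partial_t u$ in place of $\partial_t u$. The term
$u\,\beta(u)$ then appears as a dissipation, and one short computation
gives both bounds. Since we never take a supremum inside an
expectation, neither It\^o's formula nor Davis' inequality enters that
computation. Third, what we carry over to the new probability space is
an inequality for Riemann sums, which depends only on laws. Hence no
stochastic integral against the approximating copies of $M$ has to be
defined, and no limit theorem for such integrals is used.

The individual devices have well-known antecedents. Shifting the
velocity by a multiple of $u$ is customary for damped wave equations
\cite[Ch.~IV]{Tem}. Galerkin and Yosida approximations have been used
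together for stochastic wave equations with nonlinear damping
\cite{GGL}. Passing to the limit through Riemann sums is Skorohod's
original method \cite{Sko} (see \cite[Lemma~2.1]{DGT} for a related
statement on Wiener integrals). Lemma~\ref{lem:L1} below is a variant of
\cite[Thm.~18]{Bre-mm}, and Lemma~\ref{lem:stop} is a form of Lenglart's
inequality \cite{Len}. Both are proved here.

Section~\ref{sec:main} fixes the setting and states the theorem.
Section~\ref{sec:aux} contains three short lemmas, and
Section~\ref{sec:proof} the proof.

\section{Main result}     \label{sec:main}
\subsection{Notation and preliminaries}
Fix $T>0$ and a smooth bounded domain $D\subset\R^d$, and put
$D_T=(0,T)\times D$. We write $\|\cdot\|$ for the norm of $L^2=L^2(D)$,
$\ip{f}{e}=\int_D fe$, and $\cC=C([0,T]\to L^2)$. Let $(e_k)$ be an
orthonormal basis of $L^2$ consisting of Dirichlet eigenfunctions,
$-\Delta e_k=a_k^2e_k$, with $0<a_1\le a_2\le\cdots\to\infty$. Each
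$e_k$ is bounded. The orthogonal projection onto the span of
$e_1,\dots,e_n$ is denoted by $P_n$.

Throughout, $\beta=\partial j$ is a maximal monotone graph in
$\R\times\R$ with $\dom(\beta)=\R$ and $0\in\beta(0)$, where
$j:\R\to[0,\infty)$ is convex. The graph is closed, and each $\beta(r)$
is an interval. For $\lambda>0$ the function
\begin{equation}     \label{eq:moreau}
  j_\lambda(r)=\min_{r'\in\R}\Big(j(r')+\frac{|r-r'|^2}{2\lambda}\Big)
\end{equation}
is nonnegative and $C^1$. Its derivative $\beta_\lambda$, the Yosida
approximation of $\beta$, is nondecreasing and Lipschitz continuous, and
\begin{equation}     \label{eq:yosida}
  \beta_\lambda(r)\in\beta\big(r-\lambda\beta_\lambda(r)\big),
  \qquad
  |\beta_\lambda(r)|\le\min\{|b|:\,b\in\beta(r)\}
\end{equation}
(see \cite[Props.~2.6 and 2.11]{Bmax}). In particular
$r\beta_\lambda(r)\ge0$, and
$c_R:=\sup\{|\beta_\lambda(r)|:\,\lambda>0,\ |r|\le R\}$ is finite for
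every $R>0$.

All stochastic bases satisfy the usual conditions. On such a basis
$(\Omega,\cF,(\cF_t),\P)$, let $M$ be a c\`adl\`ag square integrable
martingale with values in a separable Hilbert space $\cH$. As in
\cite{MQ}, we assume that its operator angle bracket satisfies
\begin{equation}     \label{eq:bracket}
  \langle\!\langle M\rangle\!\rangle(t)
  -\langle\!\langle M\rangle\!\rangle(s)\le(t-s)Q,
  \qquad 0\le s\le t\le T,
\end{equation}
for a fixed symmetric nonnegative nuclear operator $Q$. Equivalently,
\begin{equation}     \label{eq:cond}
  \E\big[\ip{M(t)-M(s)}{h}_\cH^2\,\big|\,\cF_s\big]
  \le(t-s)\ip{Qh}{h}_\cH,
  \qquad s\le t,\ h\in\cH.
\end{equation}
Indeed, \eqref{eq:cond} says that $\ip{M(t)}{h}_\cH^2-t\ip{Qh}{h}_\cH$
is a supermartingale. By uniqueness of the Doob--Meyer decomposition,
this means that
$\ip{\langle\!\langle M\rangle\!\rangle(t)h}{h}_\cH-t\ip{Qh}{h}_\cH$ is
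nonincreasing. Note that \eqref{eq:cond} makes $M$ continuous in mean
square, so that $M(t-)=M(t)$ a.s.\ for each fixed $t$.

Let $(h_i)$ be an orthonormal basis of $(\ker Q)^\perp$ with
$Qh_i=q_ih_i$, and let $\pi_l$ be the orthogonal projection onto the
span of $\{h_i:i\le l\}$. For a separable Hilbert space $X$, let
$\cL_2^Q(\cH\to X)$ be the space of Hilbert--Schmidt operators from
$Q^{1/2}\cH$ to $X$, with norm $|B|_Q^2=\sum_iq_i|Bh_i|_X^2$. Such a $B$
need not be bounded on $\cH$. However, $B\pi_l$ is bounded,
$|B\pi_l|_Q\le|B|_Q$, and $|B-B\pi_l|_Q\to0$. If $\Psi$ is a predictable
$\cL_2^Q(\cH\to X)$-valued process, then $\int_0^\cdot\Psi\,dM$ is a
square integrable martingale with
\begin{equation}     \label{eq:iso}
  \E\Big|\int_0^t\Psi\,dM\Big|_X^2\le\E\int_0^t|\Psi(s)|_Q^2\,ds,
\end{equation}
provided that the right-hand side is finite for $t=T$ (see
\cite{Met,PZ}).

We shall use the following classical theorems.
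\begin{itemize}
\item \emph{Prohorov and Skorohod} \cite[Thms.~5.1 and 6.7]{Bil}. A
  tight sequence of laws on a Polish space has a subsequence that is the
  sequence of laws of a.s.\ convergent random variables.
\item \emph{Dunford--Pettis} \cite[Thm.~4.30]{Bre-FA}. A bounded,
  uniformly integrable sequence in $L^1$ of a finite measure has a
  weakly convergent subsequence.
\item \emph{Mazur} \cite[Cor.~3.8]{Bre-FA}. The weak limit of a sequence
  in a Banach space is a strong limit of convex combinations of its
  terms.
\end{itemize}

\subsection{Main result}
Let $G_0:L^2\to\cL_2^Q(\cH\to L^2)$ be Lipschitz continuous, and let
$u_0$, $v_0$ be $\cF_0$-measurable. We read \eqref{eq:formal} as the
system
\begin{equation}     \label{eq:system}
  du=v\,dt,\qquad dv-\Delta u\,dt+\beta(u)\,dt\ni G_0(u(t-))\,dM,
  \qquad (u,v)(0)=(u_0,v_0).
\end{equation}
Set $C(t)=\cos(t\sqrt{-\Delta})$ and
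$S(t)=(-\Delta)^{-1/2}\sin(t\sqrt{-\Delta})$.

\begin{defi}     \label{def:sol}
  A \emph{weak solution} of \eqref{eq:system} is a stochastic basis
  $(\bar\Omega,\bar\cF,(\bar\cF_t),\bar\P)$ carrying a martingale
  $\bar M$ that satisfies \eqref{eq:bracket}, $\bar\cF_0$-measurable
  random variables $\bar u_0$, $\bar v_0$, and an adapted c\`adl\`ag
  $L^2$-valued process $\bar u$, such that:
  \begin{itemize}
  \item[(i)] $(\bar u_0,\bar v_0,\bar M)$ and $(u_0,v_0,M)$ have the
    same law in $H^1_0\times L^2\times D([0,T]\to\cH)$;
  \item[(ii)] for some $g\in L^1(\bar\Omega\times D_T)$ with
    $g\in\beta(\bar u)$ a.e., one has, a.s.\ for all $t\le T$,
    \begin{equation}     \label{eq:duhamel}
      \bar u(t)+\int_0^tS(t-s)g(s)\,ds
      =C(t)\bar u_0+S(t)\bar v_0
      +\int_0^tS(t-s)G_0(\bar u(s-))\,d\bar M(s).
    \end{equation}
  \end{itemize}
\end{defi}

\begin{rmk}     \label{rmk:modes}
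  This is the definition of \cite{MQ}, with the copies of the initial
  data and the condition on the bracket of $\bar M$ made explicit. As
  there, \eqref{eq:duhamel} is an identity in a Sobolev space of
  negative order, namely the dual of $\dom((-\Delta)^{m/2})$ with
  $m>d/2$. That space contains $L^1(D)$ and has $(e_k)$ as an orthogonal
  basis. All terms of \eqref{eq:duhamel} are c\`adl\`ag in $t$; for the
  last one, use the version given by $S(t-s)=S(t)C(s)-C(t)S(s)$. It is
  therefore enough to check that, for each fixed $k$ and $t$, the two
  sides have a.s.\ the same pairing with $e_k$.
\end{rmk}

\begin{thm}[Marinelli and Quer-Sardanyons \cite{MQ}]     \label{thm:main}
  If $u_0\in L^2(\Omega;H^1_0)$, $v_0\in L^2(\Omega;L^2)$ and
  $\E\int_Dj(u_0)<\infty$, then \eqref{eq:system} has a weak solution.
\end{thm}

\section{Auxiliary results}     \label{sec:aux}
The three lemmas of this section will handle, in turn, the solution, the
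drift and the noise. None of them involves the wave equation.

\begin{lemma}     \label{lem:compact}
  For every $R>0$, the set of $u\in H^1(0,T;L^2)\cap L^2(0,T;H^1_0)$
  with $\int_0^T(\|u'\|^2+\|\nabla u\|^2)\,dt\le R$ is relatively
  compact in $\cC$.
\end{lemma}
\begin{proof}
  These functions satisfy $\|u(t)-u(s)\|^2\le R|t-s|$. Moreover, every
  subinterval of length $\varepsilon$ contains an $s$ with
  $\|\nabla u(s)\|^2\le R/\varepsilon$. So all values $u(t)$ lie within
  distance $\sqrt{R\varepsilon}$ of a fixed ball of $H^1_0$, which is
  compact in $L^2$. As $\varepsilon$ is arbitrary, the values form a
  totally bounded set, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{lemma}     \label{lem:L1}
  Let $\mu$ be a finite measure.
  \begin{itemize}
  \item[(a)] If $f_n\to f$ weakly in $L^1(\mu)$, then
    $\liminf f_n\le f\le\limsup f_n$ a.e.
  \item[(b)] Let $\lambda_n\downarrow0$, let $r_n\to r$ a.e.\ be real
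    measurable functions, and put $g_n=\beta_{\lambda_n}(r_n)$. If
    $\sup_n\int r_ng_n\,d\mu<\infty$, then a subsequence of $(g_n)$
    converges weakly in $L^1(\mu)$ to some $g$ with $g\in\beta(r)$ a.e.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) By Mazur's theorem, for each $n$ the function $f$ is an a.e.\
  limit of convex combinations of $\{f_p:p\ge n\}$. Hence
  $\inf_{p\ge n}f_p\le f\le\sup_{p\ge n}f_p$ a.e.

  (b) For every $R>0$ we have $|g_n|\le c_R+r_ng_n/R$. Thus $(g_n)$ is
  bounded in $L^1(\mu)$ and uniformly integrable, and a subsequence has
  a weak limit $g$. At a point where $r_n\to r$, the sequence $(g_n)$ is
  bounded, so $r_n-\lambda_ng_n\to r$. By \eqref{eq:yosida} and the
  closedness of $\beta$, both $\liminf g_n$ and $\limsup g_n$ belong to
  the interval $\beta(r)$. Now apply (a).
\end{proof}

For real random variables put
$\delta(Y,Y')=\big(\E[1\wedge|Y-Y'|^2]\big)^{1/2}$. This is a metric for
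convergence in probability.

\begin{lemma}     \label{lem:stop}
  Let $\Psi$, $\Psi'$ be predictable $\cL_2^Q(\cH\to\R)$-valued
  processes, square integrable on $\Omega\times[0,t]$. Then
  \[
    \delta\Big(\int_0^t\Psi\,dM,\int_0^t\Psi'\,dM\Big)^2
    \le2\,\E\Big[1\wedge\int_0^t|\Psi-\Psi'|_Q^2\,ds\Big].
  \]
\end{lemma}
\begin{proof}
  We may take $\Psi'=0$. Put $A(s)=\int_0^s|\Psi|_Q^2$ and
  $\tau=t\wedge\inf\{s:A(s)\ge1\}$, so that $A(\tau)=1\wedge A(t)$. By
  \eqref{eq:iso}, the left-hand side is at most
  \[
    \P(\tau<t)+\E\Big|\int_0^\tau\Psi\,dM\Big|^2
    \le\P(A(t)\ge1)+\E A(\tau)\le2\,\E[1\wedge A(t)].
    \qedhere
  \]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}     \label{sec:proof}
\subsection{Some preparations}
Set $\lambda_n=a_n^{-2}$, and write $\beta_n$, $j_n$ for
$\beta_{\lambda_n}$, $j_{\lambda_n}$. In the finite-dimensional space
$P_nL^2\times P_nL^2$ consider the system
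\begin{equation}     \label{eq:galerkin}
  du_n=v_n\,dt,\qquad
  dv_n=\big(\Delta u_n-P_n\beta_n(u_n)\big)\,dt+P_nG_0(u_n)\,dM,
\end{equation}
with initial value $(P_nu_0,P_nv_0)$. The coefficients are globally
Lipschitz. Picard iteration, based on \eqref{eq:iso} and Doob's
inequality, therefore gives an adapted c\`adl\`ag solution with second
moments bounded on $[0,T]$. The paths of $u_n$ are absolutely
continuous, so no left limit is needed in the last term.

\begin{prop}     \label{prop:energy}
  There is a constant $N$ such that, for all $n$ and all $t\le T$,
  \[
    \E\big(\|\nabla u_n(t)\|^2+\|v_n(t)\|^2\big)
    +\E\int_0^t\ip{\beta_n(u_n)}{u_n}\,ds\le N.
  \]
\end{prop}
\begin{proof}
  We drop the index from $u_n$ and $v_n$, and put
  \[
    w=u+v,\qquad W=\|\nabla u\|^2+2\int_Dj_n(u),\qquad V=\|w\|^2+W.
  \]
  By \eqref{eq:galerkin}, $w=A+Y$, where
  \[
    A(t)=w(0)+\int_0^tb\,ds,\qquad b=v+\Delta u-P_n\beta_n(u),\qquad
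    Y(t)=\int_0^tP_nG_0(u)\,dM.
  \]
  Since $Y$ is a martingale starting at zero and $b$ is adapted,
  $\E\ip{A(t)}{Y(t)}=\E\int_0^t\ip{b}{Y}\,ds$. Also
  $\|A(t)\|^2=\|w(0)\|^2+2\int_0^t\ip{b}{A}\,ds$. Hence
  \[
    \E\|w(t)\|^2=\E\|w(0)\|^2+2\,\E\int_0^t\ip{b}{w}\,ds+\E\|Y(t)\|^2.
  \]
  The ordinary chain rule gives $W'=-2\ip{\Delta u-\beta_n(u)}{v}$. As
  $w=u+v$ lies in $P_nL^2$, it follows that
  \[
    2\ip{b}{w}+W'=2\ip{v}{w}-2\|\nabla u\|^2-2\ip{\beta_n(u)}{u}.
  \]
  By Poincar\'e's inequality, $\|u\|^2+\|v\|^2$ is at most a constant
  times $V$. Using \eqref{eq:iso} and the linear growth of $G_0$, we
  obtain
  \begin{equation}     \label{eq:gronwall}
    \E V(t)+2\,\E\int_0^t\ip{\beta_n(u)}{u}\,ds
    \le\E V(0)+N_0\int_0^t\big(1+\E V(s)\big)\,ds,
  \end{equation}
  with $N_0$ independent of $n$.

  To bound $V(0)$, take $r=P_nu_0(x)$ and $r'=u_0(x)$ in
  \eqref{eq:moreau}. By the choice of $\lambda_n$,
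  \[
    2\int_Dj_n(P_nu_0)-2\int_Dj(u_0)
    \le a_n^2\|u_0-P_nu_0\|^2
    \le\|\nabla u_0\|^2-\|\nabla P_nu_0\|^2.
  \]
  Thus $V(0)\le\|u_0+v_0\|^2+\|\nabla u_0\|^2+2\int_Dj(u_0)$, which is
  integrable and independent of $n$. For fixed $n$ the function $\E V$
  is bounded, because $j_n$ grows at most quadratically. Since
  $\ip{\beta_n(u)}{u}\ge0$, Gronwall's lemma applied to
  \eqref{eq:gronwall} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Subsequences will not be relabelled.

\smallskip\noindent
\emph{Step 1: construction of $\bar u$ and $g$.}
Consider the random variables $\xi_n=(u_n,u_0,v_0,M)$ in the Polish
space
\[
  \cX=\cC\times H^1_0\times L^2\times D([0,T]\to\cH),
\]
whose generic element we denote by $\xi=(u,y,z,m)$. The first components
are tight by Proposition~\ref{prop:energy}, Lemma~\ref{lem:compact} and
Markov's inequality. The other components do not depend on $n$. Along a
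subsequence there are thus random variables $\bar\xi_n$ on a complete
probability space $(\bar\Omega,\bar\cF,\bar\P)$, with the same laws as
$\xi_n$, that converge a.s.\ to some
$\bar\xi=(\bar u,\bar u_0,\bar v_0,\bar M)$. Write $\bar u_n$ and
$\bar M_n$ for the first and last components of $\bar\xi_n$.

Condition (i) of Definition~\ref{def:sol} clearly holds, and
$\sup_t\bar\E\|\bar u(t)\|^2<\infty$ by Fatou's lemma. Convergence in
the Skorohod topology implies convergence at the continuity times of the
limit, and $\bar M$, like $M$, has no fixed time of discontinuity. Hence
\begin{equation}     \label{eq:fixed}
  \bar M_n(t)\to\bar M(t)\quad\text{a.s., for each }t\in[0,T].
\end{equation}

Since $\bar u_n\to\bar u$ a.s.\ in $\cC$, we have convergence in measure
on $\bar\Omega\times D_T$, and so a.e.\ along a subsequence. Put
$g_n=\beta_n(\bar u_n)$. By equality of laws and
Proposition~\ref{prop:energy}, $\bar\E\int_{D_T}\bar u_ng_n\le N$.
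Lemma~\ref{lem:L1}(b) now yields, along a further subsequence,
\begin{equation}     \label{eq:g}
  g_n\to g\ \text{ weakly in }L^1(\bar\Omega\times D_T),
  \qquad g\in\beta(\bar u)\ \text{ a.e.}
\end{equation}

\smallskip\noindent
\emph{Step 2: $\bar M$ is a martingale satisfying \eqref{eq:bracket}.}
Let $\cG_s$ be the $\sigma$-algebra generated by $\bar u_0$, $\bar v_0$
and the variables $\bar u(r)$, $\bar M(r)$ with $r\le s$. Let
$(\bar\cF_s)$ be the usual augmentation of $(\cG_s)$. Fix $s<t$ and
$h\in\cH$, and let $Z(\xi)$ be any one of the three functions
\[
  \pm\ip{m(t)-m(s)}{h}_\cH,\qquad
  \ip{m(t)-m(s)}{h}_\cH^2-(t-s)\ip{Qh}{h}_\cH.
\]
Let $F(\xi)\ge0$ be a bounded continuous function of $y$, $z$ and
finitely many values $u(r)$, $m(r)$ with $r\le s$. As $F(\xi_n)$ is
$\cF_s$-measurable, the martingale property of $M$ and \eqref{eq:cond}
give
\[
  \bar\E\big[F(\bar\xi_n)Z(\bar\xi_n)\big]
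  =\E\big[F(\xi_n)Z(\xi_n)\big]\le0.
\]
The variables $Z(\bar\xi_n)$ are integrable and identically distributed,
hence uniformly integrable. By \eqref{eq:fixed} we can pass to the limit
and get $\bar\E[F(\bar\xi)Z(\bar\xi)]\le0$. A monotone class argument
gives $\bar\E[Z(\bar\xi)\,|\,\cG_s]\le0$. Applying this at times
$s'\downarrow s$, and using the mean square continuity of $\bar M$, we
may replace $\cG_s$ by $\bar\cF_s$. So $\bar M$ is an
$(\bar\cF_t)$-martingale satisfying \eqref{eq:cond}, hence
\eqref{eq:bracket}. By construction, $\bar u$ is continuous and adapted,
and $\bar u_0$, $\bar v_0$ are $\bar\cF_0$-measurable.

\smallskip\noindent
\emph{Step 3: the equation.}
Fix $k$ and $t$, and put $\sigma(s)=a_k^{-1}\sin(a_k(t-s))$. For
$\xi\in\cX$, $f\in L^1(D_T)$ and $s\le t$ define
\begin{gather*}
  L(\xi)=\ip{u(t)}{e_k}-\cos(a_kt)\ip{y}{e_k}-\sigma(0)\ip{z}{e_k},
  \qquad
  K(f)=\int_0^t\sigma(s)\ip{f(s)}{e_k}\,ds,\\
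  \Phi(u,s)=\sigma(s)\ip{G_0(u(s))\,\cdot\,}{e_k}\in\cL_2^Q(\cH\to\R).
\end{gather*}
By Remark~\ref{rmk:modes}, it remains to prove that
\begin{equation}     \label{eq:goal}
  L(\bar\xi)+K(g)=I:=\int_0^t\Phi(\bar u,s)\,d\bar M(s)
  \qquad\text{a.s.}
\end{equation}
The Galerkin solutions satisfy the corresponding identity exactly. In
fact, for $n\ge k$, integration by parts applied to
$\cos(a_k(t-s))\ip{u_n(s)}{e_k}+\sigma(s)\ip{v_n(s)}{e_k}$ turns
\eqref{eq:galerkin} into
\begin{equation}     \label{eq:mode}
  L(\xi_n)+K(\beta_n(u_n))=\int_0^t\Phi(u_n,s)\,dM(s).
\end{equation}

For $l\ge1$ and $0\le i<l$, let $s_i=it/l$, $s_l=t$, and
$\Phi_l(u,s)=\Phi(u,s_i)\pi_l$ for $s\in(s_i,s_{i+1}]$. Put
\[
  I_l(\xi)=\sum_{i<l}\Phi(u,s_i)\pi_l\big(m(s_{i+1})-m(s_i)\big),
  \qquad
  \rho_l(u)=1\wedge\int_0^t|\Phi(u,s)-\Phi_l(u,s)|_Q^2\,ds.
\]
Each $\rho_l$ is continuous on $\cC$. For every $u\in\cC$ we have
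$\rho_l(u)\to0$ as $l\to\infty$, by the continuity of $\Phi(u,\cdot)$
and dominated convergence.

Since $I_l(\xi_n)=\int_0^t\Phi_l(u_n,s)\,dM(s)$, Lemma~\ref{lem:stop}
and \eqref{eq:mode} give
\[
  \delta\big(L(\xi_n)+K(\beta_n(u_n)),\,I_l(\xi_n)\big)^2
  \le2\,\E\rho_l(u_n).
\]
Both sides are expectations of Borel functions of $\xi_n$, so the same
inequality holds for $\bar\xi_n$. By Step~2, the lemma also applies to
$\bar M$. With $R_n=L(\bar\xi_n)+K(g_n)$, we thus have
\[
  \delta\big(R_n,I_l(\bar\xi_n)\big)^2\le2\,\bar\E\rho_l(\bar u_n),
  \qquad
  \delta\big(I,I_l(\bar\xi)\big)^2\le2\,\bar\E\rho_l(\bar u).
\]
For fixed $l$, we have $I_l(\bar\xi_n)\to I_l(\bar\xi)$ a.s.\ by
\eqref{eq:fixed}, and $\bar\E\rho_l(\bar u_n)\to\bar\E\rho_l(\bar u)$ by
bounded convergence. The triangle inequality then gives
\[
  \limsup_{n\to\infty}\delta(R_n,I)
  \le2\big(2\,\bar\E\rho_l(\bar u)\big)^{1/2},
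\]
and the right-hand side tends to zero as $l\to\infty$. Hence $R_n\to I$
in probability.

Since $L$ is continuous, it follows that $K(g_n)\to I-L(\bar\xi)$ in
probability, and so a.s.\ along a subsequence. On the other hand, $K$ is
a bounded linear map from $L^1(\bar\Omega\times D_T)$ to
$L^1(\bar\Omega)$, so $K(g_n)\to K(g)$ weakly in $L^1(\bar\Omega)$ by
\eqref{eq:g}. By Lemma~\ref{lem:L1}(a) the two limits agree. This is
\eqref{eq:goal}, and the proof is complete. \qed

\end{document}
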